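# The infinite-range Lennard-Jones chain at low temperature: sharp decay of correlations, Gaussian approximation, and surface free energy to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, König, Schmidt and Theil studied a chain of atoms with a hard core at small pressure and low temperature. They conjectured that their Gaussian approximation and their temperature-uniform decay of correlations extend to the full Gibbs measure with infinite interaction range. We prove both statements under their hypotheses, with the optimal decay exponent. For smooth potentials we expand the bulk and surface free energies to all orders. We also prove these results, and their large deviations principle, for the true Lennard-Jones potential, without a hard core and at every positive pressure.

## 1. Setting and results

### 1.1 The model

Fix a pressure $p>0$ and a range $m\in\mathbb N\cup\{\infty\}$. A chain of $n+1$ particles with spacings (bonds) $z_1,\dots,z_n>r_{\rm hc}$ has energy
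$$U_n(z)=p\sum_i z_i+\sum_L v(z_L),\qquad z_L=\sum_{i\in L}z_i .$$
Throughout, $L$ runs over intervals of bonds with $1\le |L|\le m$. Put
$$Z_n=\int e^{-\beta U_n}dz,\qquad \mathbb P_n=Z_n^{-1}e^{-\beta U_n}dz,\qquad \mathcal F_n=-\beta^{-1}\log Z_n .$$
We assume one of the following two hypotheses. The first is that of [1].

**(HC)** There are $0<r_{\rm hc}<z_{\min}<z_{\max}<2z_{\min}$, $\alpha_1,\alpha_2>0$ and $s>2$ such that $v\in C^2(r_{\rm hc},\infty)$, $v=\infty$ on $(0,r_{\rm hc}]$, $p<|v(z_{\max})|/z_{\max}$, and:

- (i) $v$ has its unique minimum at $z_{\max}$, with $v(z_{\max})<0$. It decreases before $z_{\max}$, and is increasing and nonpositive after it.
- (ii) $v(r)\ge-\alpha_1r^{-s}$, and $v(r)+v(z_{\max})-2\alpha_1\sum_{k\ge2}(kr)^{-s}>0$ for $r<z_{\min}$.
- (iii) $v''$ decreases on $[z_{\min},z_{\max}]$, and is increasing and nonpositive on $[2z_{\min},\infty)$.
- (iv) $v''(r)\ge-\alpha_2r^{-s-2}$, and $v''(z_{\max})+\sum_{k\ge2}k^2v''(kz_{\min})>0$.

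**(LJ)** $v(r)=r^{-12}-r^{-6}$, $r_{\rm hc}=0$, $s=6$, and $p>0$ is arbitrary.

Some statements use a regularity condition:

**(R$_k$)** $v\in C^k(r_{\rm hc},\infty)$, and $v^{(j)}(r)=O(r^{-s-j})$ as $r\to\infty$ for each $j\le k$.

Hypothesis (HC) implies (R$_2$), and (LJ) implies (R$_\infty$).

Let $\nu_\beta$ and $\mu_\beta$ be the limits of $\mathbb P_n$ seen from the left end and from the bulk. The bulk and surface free energies are
$$g(\beta)=\lim_n\mathcal F_n/n,\qquad g_{\rm surf}(\beta)=\lim_n\big(\mathcal F_n-(n+1)g(\beta)\big).$$
Replacing $\mathcal F_n$ by $\min U_n$ defines $e_0$ and $e_{\rm surf}$. Under (HC) these limits exist by [1]. Under (LJ) their existence, for large $\beta$, is proved below.

In the theorems, $\mathbb P$ is any of $\mathbb P_n,\nu_\beta,\mu_\beta$. We write $\bar z$ for the corresponding ground state (the minimiser of $U_n$, or its limit), and
$$H_{ij}=\sum_{L\ni i,j}v''(\bar z_L),\qquad \Gamma=H^{-1},\qquad S_{ij}=(1+|i-j|)^{-s}.$$
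For $\mu_\beta$ we have $\bar z\equiv a$, where $a$ minimises $e(r)=pr+\sum_{k\le m}v(kr)$. In that case $H$ is the convolution with symbol
$$\hat h(\vartheta)=\sum_{k=1}^m v''(ka)\,\frac{\sin^2(k\vartheta/2)}{\sin^2(\vartheta/2)} .$$

### 1.2 Previous results

The best results I know for this model are those of Jansen, König, Schmidt and Theil [1]. At positive temperature they all require a hard core.

- Under (HC) and $v(r_{\rm hc}+)=\infty$, the measures $\nu_\beta,\mu_\beta$ satisfy large deviations principles, and $g\to e_0$, $g_{\rm surf}\to e_{\rm surf}$ (Theorems 2.4, 2.5).
- For $m<\infty$, fixed marginals of $\mu_\beta$ are asymptotically Gaussian, and $g$ is known up to $o(1/\beta)$ (Theorems 2.7, 2.8). The Gaussian limit for $m=\infty$ is conjectured. Complete expansions of $g$ and $g_{\rm surf}$ in powers of $\beta^{-1/2}$ are predicted, with rigorous results cited only for finite $m$.
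- For $m=\infty$, correlations of bounded observables at large distance $d$ are $O(\beta e^{c\beta}d^{-(s-2)(1-\varepsilon)})$ (Theorem 2.9). The bound $C\beta^{-1}d^{-s}$ for smooth observables is proved only for the measure conditioned on all spacings lying in $[z_{\min},z_{\max}]$ (Proposition 2.10). The authors conjecture that the improved prefactor and exponent carry over to $\mu_\beta$.

The main theorems of the sequel [2] concern $m=2$, as do the expansions of Shapeev and Luskin [3]. Algebraic decay for continuous spins with quadratic interactions is studied in [5, 6], without uniformity as $\beta\to\infty$. Low-temperature exponential decay for other nonconvex spin systems is proved in [7, 8].

### 1.3 New results

Assume (HC) or (LJ), and let $\beta$ be sufficiently large. Constants never depend on $\beta$ or on the length of the chain. Set $\|\cdot\|_*=\|\cdot\|_{L^2(\mathbb P)}$ under (LJ). Under (HC) set $\|\cdot\|_*=\|\cdot\|_{L^2(\mathbb P)}+e^{-c_0\beta}\|\cdot\|_\infty$, with a suitable $c_0>0$.

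**Theorem 1 (correlations).** Let $F,G$ be $C^1$ functions of finitely many spacings, with bounded gradients.

(a) We have
$$|\operatorname{Cov}(F,G)|\le\frac C\beta\sum_{i,j}\frac{\|\partial_iF\|_*\,\|\partial_jG\|_*}{(1+|i-j|)^{s}}.\tag{1}$$

(b) Assume (HC) and fix $k$. If $f_1,f_2$ are bounded measurable functions of two intervals of at most $k$ bonds at distance $d\ge1$, then for $\beta\ge\beta_k$,
$$|\operatorname{Cov}(f_1,f_2)|\le C_k\,d^{-s}\|f_1\|_\infty\|f_2\|_\infty .$$

(c) Under (R$_3$), $|\beta\operatorname{Cov}(z_i,z_j)-\Gamma_{ij}|\le C\beta^{-1/2}S_{ij}$. In particular, for (LJ) with $m=\infty$,
$$\beta d^{6}\operatorname{Cov}_{\mu_\beta}(z_0,z_d)\to a^{-8}\,\hat h(0)^{-2}$$
as $\beta,d\to\infty$ in any manner. Thus the powers of $\beta$ and of the distance in (1) are optimal.

(d) If $F$ depends only on bonds $i\ge1$, then $|\nu_\beta(F)-\mu_\beta(F)|\le C\sum_i i^{1-s}\|\partial_iF\|_\infty$.

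**Theorem 2 (Gaussian approximation).** There is a function $\omega(\beta)\to0$ such that, for every finite set $\Lambda$ of bonds,
$$d_{\rm TV}\Big(\operatorname{Law}\big(\sqrt\beta\,(z_i-\bar z_i)_{i\in\Lambda}\big),\ \mathcal N\big(0,(\Gamma_{ij})_{i,j\in\Lambda}\big)\Big)\le\sqrt{|\Lambda|}\;\omega(\beta).$$
Under (R$_3$) one can take $\omega(\beta)=C\beta^{-1/2}$.

**Theorem 3 (free energies).** Let $g_1=\frac1{4\pi}\int_{-\pi}^{\pi}\log\hat h(\vartheta)\,d\vartheta$.

(a) $g(\beta)=e_0+\frac1{2\beta}\log\frac\beta{2\pi}+g_1\beta^{-1}+o(\beta^{-1})$.

(b) Under (R$_\infty$) there are numbers $g_k,\sigma_k$ such that, for every $K$,
$$g(\beta)=e_0+\frac1{2\beta}\log\frac\beta{2\pi}+\sum_{k=1}^Kg_k\beta^{-k}+O(\beta^{-K-1}),$$
$$g_{\rm surf}(\beta)=e_{\rm surf}-\frac1{2\beta}\log\frac\beta{2\pi}+\sum_{k=1}^K\sigma_k\beta^{-k}+O(\beta^{-K-1}).$$
Moreover $\sigma_1=\lim_n\big(\frac12\log\det H_n-(n+1)g_1\big)$, where $H_n$ is the matrix $H$ for $n$ bonds.

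**Theorem 4 (large deviations without a hard core).** Assume (LJ). Then $\nu_\beta$ and $\mu_\beta$ satisfy large deviations principles with speed $\beta$ on $(0,\infty)^{\mathbb N}$ and $(0,\infty)^{\mathbb Z}$, in the product topology. The rate function is good. It equals
$$I(x)=\sum_L\big[v(x_L)-v(\bar z_L)-v'(\bar z_L)(x_L-\bar z_L)\big]$$
if $x-\bar z\in\ell^2$, and $+\infty$ otherwise.

The function $I$ is the energy relative to the ground state. In the notation of [1] it is $\overline{\mathcal E}_{\rm surf}-\min\mathcal E_{\rm surf}$ or $\overline{\mathcal E}_{\rm bulk}$.

The exponentially small term in $\|\cdot\|_*$ cannot be dropped under (HC). That hypothesis allows $v(r)+pr$ to have a second strict local minimum, and then the Poincaré inequality with constant $C/\beta$ fails already for $n=1$. We do not treat pressures that vanish as $\beta\to\infty$.

The main new step under (HC) is a variance bound on blocks of length $\beta^3$ that holds for every boundary condition. It makes a block dynamics contract, in the spirit of Dobrushin and Shlosman [10]. A second estimate for the same dynamics, in $L^2$, recovers the sharp constant. Under (LJ), a Hardy inequality uniform in $n$ makes the nonconvex region negligible in the Helffer–Sjöstrand formula [9].

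## 2. Localisation near the ground state

### 2.1 Conventions

It is useful to allow one *cut*. For $1\le k<n$ and $t\in[0,1]$, put
$$W=\sum_{L\ni k,k+1}v(z_L),\qquad U=U_n-(1-t)W.$$
The particle between bonds $k$ and $k+1$ is the *cut particle*. At $t=1$ we have the original chain, and at $t=0$ two independent chains. In Sections 2, 3 and 5, $\mathbb P\propto e^{-\beta U}dz$ is a finite chain, with or without a cut. All estimates are uniform in $n,k,t$.

Inequalities between matrices are entrywise. We repeatedly use
$$\sum_lS_{il}(1+|l-j|)^{-q}\le C(1+|i-j|)^{-q}\qquad(1<q\le s).$$

**Lemma 2.1.** Let $K$ be symmetric, with $0\le K\le AS$ and row sums at most $\theta<1$. Then $K^r\le Ar^{s+1}\theta^{r-1}S$ for $r\ge1$. Hence $\sum_{r\ge0}K^r\le CS$.

*Proof.* Every $r$-step path from $i$ to $j$ has a step $(l,l')$ with $1+|l-l'|\ge(1+|i-j|)/r$. Bound that factor by $Ar^sS_{ij}$. Then sum over its position and over the other steps. ∎

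### 2.2 The convex region

We choose compact intervals $J_0\subset\operatorname{int}J$, with $J\subset(r_{\rm hc},\infty)$, and numbers $M_k\ge\max_{kJ}|v''|$ with $M_k=O(k^{-s-2})$, such that
$$\sum_{k\ge2}k^2M_k\le\theta\rho,\qquad\rho:=\min_Jv''>0,\qquad\theta<1.\tag{2}$$

Under (HC), take $J_0=[z_{\min},z_{\max}]$ and $M_k=\max_{kJ}|v''|$. Conditions (iii) and (iv) give (2) for $J=J_0$. By dominated convergence it also holds for a slightly larger $J$.

Under (LJ), define $b$ by
$$12b^{-13}-6\zeta(6)b^{-7}=p,$$
so that $b^6<2$. Take $J_0=[b,1.01b]$ and $J=[0.99b,1.02b]$. Let $M_k=V(0.99kb)$, where $V(r)=156r^{-14}+42r^{-8}\ge|v''(r)|$. Since $\zeta(6)-1<0.02$ and $\zeta(12)-1<0.001$,
$$\sum_{k\ge2}k^2M_k<3b^{-14},\qquad \rho\ge(1.02b)^{-14}(156-84\cdot1.02^6)>40b^{-14}.$$

In both cases, on $J^n$,
$$|\partial_i\partial_jU-\delta_{ij}v''(z_i)|\le\kappa_{ij}:=\sum_{L\ni i,j,\ |L|\ge2}M_{|L|},\qquad\kappa\le CS,\qquad\sum_j\kappa_{ij}\le\theta\rho.\tag{3}$$
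So on $J^n$ the Hessian has spectrum in $[\eta,C]$, where $\eta=(1-\theta)\rho$. By Lemma 2.1 its inverse is bounded entrywise by $CS$.

### 2.3 Tails under (HC)

The next proof adapts the particle-removal argument of [1, Lemma 3.1]. Part (a) is the argument of [1, Lemma 5.1].

**Lemma 2.2.** Assume (HC).

- (a) Conditionally on all other spacings, $\mathbb P(z_i>z_{\max}+r)\le e^{-\beta pr}$ for $r\ge0$.
- (b) $\mathbb P(z_i<z_{\min})\le Ce^{-c\beta}$.
- (c) $\mathbb P_n(\#\{i:z_i<z_{\min}\}\ge2K)\le(Cne^{-c\beta})^K$ for all $K\ge1$.

*Proof.* For (a), note that $U-pz_i$ is nondecreasing in $z_i\ge z_{\max}$, and shift $z_i$ by $r$.

Choose $\varepsilon_0,\varepsilon_1>0$ with $v(r)+pr\le-2\varepsilon_0$ on $[z_{\max},z_{\max}+\varepsilon_1]$. Let $Z$ be the partition function, and $Z'$ the one with an outermost bond removed. If that bond is attached with a length in this interval, all other new interactions are nonpositive. Therefore
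$$Z\ge\varepsilon_1e^{2\beta\varepsilon_0}Z'.\tag{4}$$

Suppose $z_j<z_{\min}$. Delete an endpoint $x$ of bond $j$ that is not the cut particle, leaving the other particles in place. This gives a configuration $z'$ with one bond fewer on that side of the cut. The map $z\mapsto(z',z_j)$ is injective with unit Jacobian. With $b_k=\min_{|l-j|\le k}z_l$, we claim
$$U(z)-U'(z')\ge v(z_j)+v(z_{\max})-2\alpha_1\sum_{k\ge2}(kb_k)^{-s}.\tag{5}$$

Since $U$ is affine in $t$, it suffices to check this for an uncut chain. Say bond $j$ lies to the right of $x$. The pressure term does not increase. The deleted interactions are $v(z_j)$, at most one other nearest-neighbour term, which is at least $v(z_{\max})$, and for each $k\ge2$ at most two terms, each at least $-\alpha_1(kb_k)^{-s}$.

If $m<\infty$, each of the $m$ particles $y$ preceding $x$ may gain one new partner $y'>x$. By (i), $v(x-y)-v(y'-y)\ge\min\{v(x-y),0\}$, so the same lower bounds apply. This proves (5).

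For (c), take $j$ to be a shortest bond. Then (5) is positive by (ii), and the deletion lowers the number of short bonds by at most two. Sum over $j$, use (4), and iterate.

For (b), let
$$A_j=\{z_j<z_{\min},\ \ z_l\ge z_j-\varepsilon|l-j|\text{ for all }l\}.$$
On $A_j$ we have $b_k\ge\max(z_j-\varepsilon k,r_{\rm hc})$. For small fixed $\varepsilon$, the right side of (5) is therefore at least $-\varepsilon_0$. By (4), $\mathbb P(A_j)\le Ce^{-\beta\varepsilon_0}$.

If $z_i<z_{\min}$, choose $j$ minimising $z_j+\varepsilon|j-i|$. Then $A_j$ occurs and $|j-i|\le z_{\min}/\varepsilon$. A union bound finishes the proof. ∎

### 2.4 A Hardy inequality under (LJ)

Put $\varphi(r)=(r^{-13}-b^{-13})_+$ and $c_1=\min(p,0.4b^{-13})$. Define
$$f(r)=-\varphi(r)+\tfrac{c_1}5\min\{(r-1.01b)_+,1\},\qquad\Phi(r)=\int_b^rf .$$
The function $\Phi$ vanishes on $J_0$ and is positive elsewhere. It grows like $r^{-12}$ at zero and linearly at infinity. Write $f_j=f(z_j)$ and $\varphi_j=\varphi(z_j)$.

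**Lemma 2.3.** There is a symmetric matrix $N\ge0$ with row sums at most $1/2$ such that, for every vector $\lambda\ge0$ with $N\lambda\le\lambda$,
$$\sum_j\lambda_jf_j\,\partial_jU\ge4\sum_j\lambda_jf_j^2.\tag{6}$$

*Proof.* Jensen's inequality gives
$$z_L^{-q}\le|L|^{-q-1}\sum_{l\in L}z_l^{-q}.\tag{7}$$
Let $(N_q)_{jl}=\sum_{L\ni j,l,\,|L|\ge2}|L|^{-q-1}$. Its row sums are at most $\zeta(q-1)-1$.

Concavity of $x^{7/13}$ and $b^6<2$ give $6r^{-7}\le6b^{-7}+7\varphi(r)$. Use $v'(z_L)\le6z_L^{-7}$ for $|L|\ge2$, together with (7) and the definition of $b$. For $z_j\le b$ this yields
$$\partial_jU\le-5\varphi_j+7(N_7\varphi)_j .$$

If $z_j\ge2^{1/6}$, then $\partial_jU\ge p$. If $1.01b\le z_j\le2^{1/6}$, convexity of $v$ on this interval gives
$$v'(z_j)+p\ge b^{-13}\big[12(1-1.01^{-13})-12(\zeta(6)-1.01^{-7})\big]>0.43\,b^{-13}.$$
Using $v'(z_L)\ge-12z_L^{-13}$ and (7), we obtain for all $z_j\ge1.01b$
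$$\partial_jU\ge c_1-12(N_{13}\varphi)_j .$$

Hence $f_j\partial_jU\ge5f_j^2-|f_j|(N|f|)_j$ everywhere, with $N=7N_7+12N_{13}$. Multiply by $\lambda_j$, sum, and use $2|f_jf_l|\le f_j^2+f_l^2$. ∎

Deriving a functional inequality from a drift condition is a standard idea, see [16]. Here the weights $\lambda$ make it uniform in $n$.

**Lemma 2.4.** Let $\mathbb E_Q$ be expectation conditioned on a cube $Q=[\varepsilon,1/\varepsilon]^n\supset J^n$. For all $i$ and $w\in H^1(Q)$,
$$\mathbb E_Q[f_i^2w^2]\le\beta^{-2}\,\mathbb E_Q|\nabla w|^2+C\beta^{-1}\mathbb E_Qw^2,\tag{8}$$
with $C$ independent of $Q$. Moreover,
$$\mathbb E\,e^{\beta\Phi(z_i)}\le C.\tag{9}$$

*Proof.* Take $\lambda_j=\sum_{r\ge0}(N^r)_{ji}$. Then $\lambda_i\ge1$, $\sum_j\lambda_j\le2$ and $N\lambda\le\lambda$. The vector field $X_j=\beta\lambda_jf_j$ points outwards on $\partial Q$. Expanding $|\nabla w-Xw|^2\ge0$ and integrating by parts gives
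$$\mathbb E_Q|\nabla w|^2\ge\mathbb E_Q\big[(\beta X\cdot\nabla U-\operatorname{div}X-|X|^2)\,w^2\big].$$
Let $\Sigma=\sum_j\lambda_jf_j^2\ge f_i^2$. By (6) and $|f'|\le C(1+f^2)$, the expression in parentheses is at least
$$4\beta^2\Sigma-C\beta(1+\Sigma)-2\beta^2\Sigma\ge\beta^2\Sigma-C\beta .$$
This proves (8).

Now take $w=e^{\beta\Phi(z_i)/2}$. Then (8) gives $\mathbb E_Q[f_i^2w^2]\le C_1\beta^{-1}\mathbb E_Qw^2$. On $\{f_i^2<2C_1/\beta\}$ we have $\beta\Phi(z_i)\le C$. Thus $\mathbb E_Qw^2\le e^C+\frac12\mathbb E_Qw^2$. Let $\varepsilon\to0$. ∎

### 2.5 Consequences in both cases

By Lemmas 2.2 and 2.4, for all $\delta>0$ and $q\in\mathbb R$,
$$\mathbb P(\operatorname{dist}(z_i,J_0)>\delta)\le Ce^{-c_\delta\beta},\qquad\mathbb Ez_i^q\le C_q.\tag{10}$$

At fixed $n$, every neighbourhood of a global minimiser of $U$ has probability $e^{-o(\beta)}$. More precisely, let $\bar z$ be the unique minimiser of $U$ on $J^n$. By (10), $\mathbb P$ concentrates at $\bar z$ as $\beta\to\infty$, so $\bar z\in J_0^n$ and $\nabla U(\bar z)=0$. A point outside $J^n$ with energy at most $U(\bar z)$ would have neighbourhoods of probability $e^{-o(\beta)}$, contradicting (10). So $\bar z$ is the unique global minimiser.

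Let $\pi$ be the coordinatewise projection onto $J$. For $|L|\ge2$ and $q<\infty$,
$$\|v^{(k)}(z_L)\|_q\le C|L|^{-s-k},\qquad\|v^{(k)}(z_L)-v^{(k)}((\pi z)_L)\|_q\le Ce^{-c\beta}|L|^{-s-k},\tag{11}$$
under (R$_k$) and (R$_{k+1}$) respectively.

Indeed, $|v^{(k)}(r)|\le Cr^{-s-k}(1+r^{-s})$ for $r>2r_{\rm hc}$, so the first bound follows from (7) and (10). The second follows in the same way from the mean value theorem, Hölder's inequality and $\|z_l-\pi z_l\|_{2q}\le Ce^{-c\beta}$. Under (HC), the first bound also holds for $q=\infty$.

## 3. The covariance inequality in finite volume

We start with a quadratic-form version of the Helffer–Sjöstrand argument [9]. Compare Menz [4].

**Lemma 3.1.** Let $Q$ be a compact cube, $U\in C^2(Q)$, and $\nu\propto e^{-\beta U}dz$ on $Q$. Put $[w]^2=\beta^{-1}\nu(|\nabla w|^2)+\rho\,\nu(w^2)$. Suppose that $K$ is as in Lemma 2.1 and that, for all $w,w'\in H^1(Q)$,
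$$\nu\big((\partial_i^2U-\rho)w^2\big)\ge-K_{ii}[w]^2,\qquad|\nu(\partial_i\partial_jU\,ww')|\le K_{ij}[w][w']\quad(i\ne j).$$
Then for $F,G\in C^1(Q)$,
$$|\operatorname{Cov}_\nu(F,G)|\le C\beta^{-1}\sum_{i,j}S_{ij}\|\partial_iF\|_{L^2(\nu)}\|\partial_jG\|_{L^2(\nu)}.$$

*Proof.* Solve $-\beta^{-1}\Delta u+\nabla U\cdot\nabla u=G-\nu(G)$ with Neumann boundary conditions. Even reflection, and elliptic regularity for $\Delta$ applied twice, give $u\in H^3(Q)$. With $w_i=\partial_iu$,
$$\operatorname{Cov}_\nu(F,G)=\beta^{-1}\sum_i\nu(w_i\,\partial_iF).$$
Differentiate the equation in $z_i$ and test against $w_i$. On every face, either $w_i$ or its normal derivative vanishes. Therefore
$$\beta^{-1}\nu(|\nabla w_i|^2)+\sum_j\nu(\partial_i\partial_jU\,w_iw_j)=\nu(w_i\,\partial_iG).$$
It follows that $[w_i]\le\sum_jK_{ij}[w_j]+\rho^{-1/2}\|\partial_iG\|_{L^2(\nu)}$. Apply Lemma 2.1. ∎

### 3.1 Proof of (1) under (LJ)

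We have $v''\ge\rho-Cf^2$ on $(0,\infty)$. The function $V$ is convex and decreasing, so for $|L|\ge2$,
$$|v''(z_L)|\le\frac1{|L|}\sum_{l\in L}V(|L|z_l)\le M_{|L|}+C|L|^{-9}\sum_{l\in L}f_l^2 .$$
By (8), $\mathbb E_Q[f_l^2|ww'|]\le C\beta^{-1}[w][w']$. Also $\sum_{L\ni i,j}|L|^{-8}\le CS_{ij}$.

Thus Lemma 3.1 applies on $Q=[\varepsilon,1/\varepsilon]^n$ with $K=\kappa/\rho+C\beta^{-1}S$. Letting $\varepsilon\to0$ proves (1). It does so for all $C^1$ functions that, together with their gradients, are bounded by polynomials in the $z_i$ and $1/z_i$. ∎

### 3.2 Two block estimates under (HC)

Put $\ell=\lceil\beta^3\rceil$ and $\delta_j(F)=\|\partial_jF\|_\infty$. Test functions are now $C^1$ on $(r_{\rm hc},\infty)^n$ with bounded gradient. For an interval $B$ of at most $\ell$ bonds, let $P_B$, $\operatorname{Cov}_B$ and $\operatorname{Var}_B$ denote expectation, covariance and variance given the spacings outside $B$.

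**Lemma 3.2.** For every boundary condition, $\operatorname{Var}_B(F)\le C\sum_{j\in B}\delta_j(F)^2$.

*Proof.* Fix the boundary condition and normalise the sum to $1$. Then $F$ is $1$-Lipschitz in the Euclidean norm on the block.

Let $\nu$ be the law of a free uncut chain on $B$. The total interaction across any one particle is at most $C\sum_kk^{1-s}$ in absolute value. Applying this at the two ends of $B$ and at the cut gives $P_B\le e^{C_0\beta}\nu$ as measures.

Let $\tilde\nu=\nu(\,\cdot\,|J^B)$ and $\bar F=\tilde\nu(F)$. The measure $\tilde\nu$ has a $\beta\eta$-uniformly convex potential on a convex set. Gaussian concentration for such measures [13] gives
$$\tilde\nu(|F-\bar F|>r)\le2e^{-\beta\eta r^2/2}.$$

Let $A$ be the event that no bond of $B$ exceeds $\max J$ and at most $2K$ of them are below $\min J$. Apply Lemma 2.2(a) to $P_B$ and Lemma 2.2(c) to $\nu$. For a sufficiently large constant $K$,
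$$P_B(A^c)\le\ell e^{-c\beta}+e^{C_0\beta}(C\ell e^{-c\beta})^K\le e^{-c'\beta}.$$

On $A$ there are at most $(\ell+1)^{2K}$ choices for the set of bonds below $\min J$. Replace these bonds by arbitrary values in $J$. This changes $F$ by at most a constant $C_2$. It raises the energy of the free chain by at most a constant, since $v$ is bounded below and $\sum_{L\ni i,|L|\ge2}|v(z_L)|\le C$. Integrating over the old and new values gives
$$P_B(A,\ |F-\bar F|>r+C_2)\le C(\ell+1)^{2K}e^{C\beta}\,\tilde\nu(|F-\bar F|>r).$$
For a large constant $r$, this is at most $e^{-\beta}$.

So $|F-\bar F|\le C$ outside an event of $P_B$-probability at most $e^{-c\beta}$. Finally, $P_B|F-\bar F|^4\le C\ell^2$ by Lemma 2.2(a). The Cauchy–Schwarz inequality gives $P_B|F-\bar F|^2\le C$. ∎

**Lemma 3.3.** There are $c_0>0$ and functions $r_B\ge0$ of the boundary condition, with $\|r_B\|_2\le e^{-3c_0\beta}$, such that
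$$|\operatorname{Cov}_B(F,G)|\le\sum_{i,j\in B}S_{ij}\Big[\frac C\beta\big(P_B|\partial_iF|^2\big)^{1/2}\big(P_B|\partial_jG|^2\big)^{1/2}+r_B\,\delta_i(F)\delta_j(G)\Big].$$

*Proof.* Let $A$ now be the event that all bonds within distance $\ell$ of $B$, including those of $B$, lie in $J$. Put $q_B=P_B(A^c)$. By (10), $\mathbb Eq_B\le C\ell e^{-c\beta}$.

On $A$, estimate (3) holds for $i,j\in B$ with the additional error $C\sum_{L\ni i,j,\,|L|>\ell}|L|^{-s-2}$. This error is at most $CS_{ij}$ and has row sums $O(\ell^{1-s})$. So Lemma 3.1 applies to $P_B(\,\cdot\,|A)$ whenever $q_B<1$.

Write the covariance as half the expectation of $(F(z)-F(z'))(G(z)-G(z'))$ over two conditionally independent copies. The part where both copies lie in $A$ gives the first term. By Cauchy–Schwarz and Lemma 2.2(a), the rest is at most $Cq_B^{1/2}\sum_{i,j\in B}\delta_i(F)\delta_j(G)$. Take $r_B=C\ell^sq_B^{1/2}$. ∎

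### 3.3 Proof of (1) under (HC)

Let $B$ run, with multiplicity, over the nonempty intersections of $\{1,\dots,n\}$ with intervals of $\mathbb Z$ of length $\ell$. Each bond lies in $\ell$ blocks. Exactly $\min(|j-k|,\ell)$ blocks contain $j$ but not $k$. Put
$$\mathcal L=\frac1\ell\sum_B(1-P_B),\qquad\mathcal L_k=\frac1\ell\sum_{B\not\ni k}(1-P_B).$$
For $k\in B$ we have $\partial_kP_Bu=0$. For $k\notin B$,
$$\partial_kP_Bu=P_B\partial_ku-\beta\operatorname{Cov}_B(\partial_kU,u),\qquad\delta_j(\partial_kU)\le CS_{kj}\quad(j\in B).\tag{12}$$
In particular, $\mathcal L$ is a bounded operator on the Banach space $\mathcal X$ of test functions modulo constants, normed by $\max_j\delta_j(\cdot)$.

Suppose $(\lambda+\mathcal L)u=G$ in $\mathcal X$, with $\lambda\ge0$. Differentiating gives
$$(\lambda+1+\mathcal L_k)\,\partial_ku=\partial_kG-\frac\beta\ell\sum_{B\not\ni k}\operatorname{Cov}_B(\partial_kU,u).$$
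Conditional expectations are contractions in the supremum norm and in $L^2(\mathbb P)$. By a Neumann series, so is $(\lambda+1+\mathcal L_k)^{-1}$. Hence, for $q\in\{2,\infty\}$,
$$\|\partial_ku\|_q\le\|\partial_kG\|_q+\frac\beta\ell\sum_{B\not\ni k}\|\operatorname{Cov}_B(\partial_kU,u)\|_q.\tag{13}$$

*Step 1: the supremum norm.* Choose positive numbers $d_j\ge\delta_j(G)$ and put $w_k=\sum_j(1+|k-j|/\ell)^{-s}d_j$. Then $w_j\le2^sw_k$ for $|j-k|\le\ell$, and $\sum_j(1+|k-j|/\ell)^{-s}w_j\le C\ell w_k$. Splitting at $|j-k|=\ell$ and using $s>2$, we get
$$\sum_j\min(|j-k|,\ell)\,S_{kj}w_j\le C(1+\ell^{2-s})w_k\le Cw_k .$$
Let $M=\max_k\delta_k(u)/w_k$. By Lemma 3.2 and (12),
$$|\operatorname{Cov}_B(\partial_kU,u)|\le C\Big(\sum_{j\in B}S_{kj}\Big)\sqrt\ell\,M\max_Bw\le C\sqrt\ell\,M\sum_{j\in B}S_{kj}w_j .$$
So (13) gives $M\le1+C\beta\ell^{-1/2}M$. Since $\ell\ge\beta^3$, it follows that $M\le2$ for large $\beta$. Thus
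$$\delta_k(u)\le2\ell^s\sum_jS_{kj}\delta_j(G).\tag{14}$$

This bound is uniform in $\lambda\ge0$, and $\lambda+\mathcal L$ is invertible for large $\lambda$. By the method of continuity, $\mathcal L$ is invertible on $\mathcal X$. From now on, let $u$ solve $\mathcal Lu=G-\mathbb EG$.

*Step 2: the $L^2$ norm.* Insert Lemma 3.3 and (12) into (13):
$$\|\partial_ku\|_2\le\|\partial_kG\|_2+\sum_jK_{kj}\big(\|\partial_ju\|_2+\beta e^{-3c_0\beta}\delta_j(u)\big),$$
where $K_{kj}=C\min(|k-j|/\ell,1)S_{kj}$. The row sums of $K$ are $O(1/\ell)$. Lemma 2.1 and (14) give
$$\|\partial_ku\|_2\le C\sum_jS_{kj}\|\partial_jG\|_*.\tag{15}$$

*Step 3: conclusion.* We have $\operatorname{Cov}(F,G)=\mathbb E[F\mathcal Lu]=\ell^{-1}\sum_B\mathbb E\operatorname{Cov}_B(F,u)$. By Lemma 3.3, its absolute value is at most
$$\sum_{i,j}S_{ij}\big[C\beta^{-1}\|\partial_iF\|_2\|\partial_ju\|_2+e^{-3c_0\beta}\delta_i(F)\delta_j(u)\big].$$
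Now (14) and (15) give (1). ∎

### 3.4 Proof of Theorem 1(b) in finite volume

Let $|f_1|,|f_2|\le1$, and let $B_1,B_2$ be their intervals. Lemma 3.3 implies
$$\mathbb E\operatorname{Var}_{B_r}(F)\le C\beta^{-1}\sum_{i\in B_r}\|\partial_iF\|_*^2 .$$
Put $F_r=P_{B_r}f_r$. For $l\notin B_r$ we have $|\partial_lF_r|\le\beta\operatorname{Var}_{B_r}(\partial_lU)^{1/2}$. The last display and Lemma 3.2 give
$$\|\partial_lF_r\|_*\le C_k\sqrt\beta\,(1+\operatorname{dist}(l,B_r))^{-s}.$$
Finally,
$$\operatorname{Cov}(f_1,f_2)=\operatorname{Cov}(F_1,f_2)=\operatorname{Cov}(F_1,F_2)+\mathbb E\operatorname{Cov}_{B_2}(F_1,f_2).$$
The first term is $O(d^{-s})$ by (1). The second is bounded by $(\mathbb E\operatorname{Var}_{B_2}F_1)^{1/2}=O(d^{-s})$. ∎

## 4. The thermodynamic limit

For a cut at $k$, (11) gives $\|\partial_lW\|_*\le C(1+|l-k|)^{1-s}$. Since $\frac d{dt}\mathbb E_tF=-\beta\operatorname{Cov}_t(F,W)$, inequality (1) yields
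$$|\mathbb E_{t=1}F-\mathbb E_{t=0}F|\le C\sum_i(1+|i-k|)^{1-s}\|\partial_iF\|_\infty.\tag{16}$$
This bounds the effect of prolonging a chain by any number of bonds. With the tightness from (10), it proves that $\nu_\beta$ and $\mu_\beta$ exist. It also proves Theorem 1(d).

Take $F=z_i$ in (16) and let $\beta\to\infty$ at fixed lengths. It follows that the ground states converge, both at the boundary and in the bulk. The bulk limit is a constant $a\in J_0$, and
$$|\bar z_i-a|\le C\big(i^{1-s}+(n+1-i)^{1-s}\big).\tag{17}$$
Hence $\min U_n=ne(a)+O(1)$. Comparison with equally spaced chains shows that $a$ minimises $e$, and $e_0=e(a)$. The limiting ground states satisfy $p+\sum_{L\ni i}v'(\bar z_L)=0$.

The matrices $H$ converge entrywise. So do the matrices $\Gamma$, by the Neumann series and Lemma 2.1. Hence Theorems 1(a)–(c) and 2 pass from finite to infinite volume. Here we use the moment bounds (10), approximation of bounded functions by continuous ones, and lower semicontinuity of total variation distance.

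Next, join chains of $n$ and $n'$ bonds, and put
$$D_{n,n'}=\mathcal F_{n+n'}-\mathcal F_n-\mathcal F_{n'}=\int_0^1\mathbb E_tW\,dt=-\beta^{-1}\log\mathbb E_{t=0}\,e^{-\beta W}.\tag{18}$$
By (11), $|D_{n,n'}|\le C$, and the series defining $W$ converges in $L^1$ uniformly in $n,n'$. For fixed $\beta$, the expectations $\mathbb E_{t=0}e^{-2\beta W}$ are bounded. This is clear under (HC). Under (LJ) it follows from $-v(r)\le r^{-6}$, (7), Jensen's inequality and (9).

Thus $D_{n,n'}$ converges when one or both indices tend to infinity. Telescoping gives
$$g=\mathcal F_1+D_{1,\infty},\qquad\mathcal F_n-ng=-D_{n,\infty},\qquad g_{\rm surf}=-D_{\infty,\infty}-g.\tag{19}$$

## 5. The harmonic approximation

### 5.1 Integration by parts

Fix $\chi\in C_c^\infty(\operatorname{int}J)$ with $0\le\chi\le1$ and $\chi=1$ near $J_0$. Put
$$\xi=\pi z-\bar z,\qquad Y_j=\chi(z_j)\partial_jU-\beta^{-1}\chi'(z_j),\qquad R=Y-H(z-\bar z).$$
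For Lipschitz $\phi$, integration by parts gives
$$\mathbb E[Y_j\phi]=\beta^{-1}\mathbb E[\chi(z_j)\partial_j\phi].\tag{20}$$
By (10) and (11), $\|Y_j-(\partial_jU)(\pi z)\|_2\le Ce^{-c\beta}$. So for a monomial $M$ in $\xi$,
$$\mathbb E\big[M\,(\partial_jU)(\pi z)\big]=\beta^{-1}\mathbb E[\partial M/\partial\xi_j]+O(e^{-c\beta}),\tag{21}$$
uniformly over monomials of a given degree.

Let $q$ be even, and choose $j$ attaining $m_q=\max_i\mathbb E\xi_i^q$. Apply (21) to $M=\xi_j^{q-1}$. Using $\nabla U(\bar z)=0$, (3) and Hölder's inequality, we get
$$\eta\,m_q\le(q-1)\beta^{-1}m_q^{1-2/q}+Ce^{-c\beta}.$$
Therefore
$$\|\xi_i\|_q\le C_q\beta^{-1/2}\qquad(q<\infty).\tag{22}$$

Consider $v'(\bar z_L+\xi_L)-v'(\bar z_L)-v''(\bar z_L)\xi_L$. By (22), its $L^2$ norm is at most $C|L|^{-s-1}\beta^{-1/2}$. For each fixed $|L|$ it is $o(\beta^{-1/2})$, by uniform continuity of $v''$. Under (R$_3$) it is at most $C|L|^{-s-1}\beta^{-1}$. Summing over $L\ni j$ gives
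$$\sqrt\beta\,\|R_j\|_2\le\omega_0(\beta)\to0,\qquad\text{with }\omega_0=C\beta^{-1/2}\text{ under (R}_3).\tag{23}$$

### 5.2 Proof of Theorem 2

We use the generator form of Stein's method [12]. Let $\Gamma_\Lambda=(\Gamma_{ij})_{i,j\in\Lambda}$ and $\gamma=\mathcal N(0,\Gamma_\Lambda)$. Let $h\in C_c^\infty(\mathbb R^\Lambda)$ with $|h|\le1$. Define
$$T_\tau h(x)=\int h\big(e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,y\big)\gamma(dy),\qquad u=\int_0^\infty\big(T_\tau h-\gamma(h)\big)d\tau .$$
Then
$$x\cdot\nabla u-\sum_{i,j\in\Lambda}\Gamma_{ij}\partial_i\partial_ju=h-\gamma(h).$$
Gaussian integration by parts gives $|\nabla T_\tau h|\le\|\Gamma_\Lambda^{-1/2}\|\,e^{-\tau}(1-e^{-2\tau})^{-1/2}$. Since $\|\Gamma_\Lambda^{-1}\|\le\|H\|\le C$, we have $|\nabla u|\le C$, independently of $\Lambda$.

Take a second cutoff $\chi_0$ like $\chi$, supported in $\{\chi=1\}$, and put $\chi_\Lambda=\prod_{i\in\Lambda}\chi_0(z_i)$. Write
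$$X=\sqrt\beta\,(z-\bar z)=\sqrt\beta\,\Gamma(Y-R).$$
Apply (20) with $\phi=\chi_\Lambda\,(\partial_iu)(X_\Lambda)$, and sum against $\sqrt\beta\,\Gamma_{ij}$. The second derivatives of $u$ cancel, leaving
$$\mathbb E\big[\chi_\Lambda(h(X_\Lambda)-\gamma(h))\big]=\beta^{-1/2}\sum_{i,j\in\Lambda}\Gamma_{ij}\,\mathbb E[\partial_j\chi_\Lambda\,\partial_iu]-\sqrt\beta\sum_{i\in\Lambda}\mathbb E[\chi_\Lambda(\Gamma R)_i\,\partial_iu].$$
By (10), the first term and $\mathbb E(1-\chi_\Lambda)$ are $O(|\Lambda|e^{-c\beta})$. By (23) and Cauchy–Schwarz, the second term is $O(\sqrt{|\Lambda|}\,\omega_0)$.

Total variation distance is at most $1$, and $\min(1,x)\le\sqrt x$. So the theorem holds with $\omega=C(\omega_0+e^{-c\beta/2})$. ∎

### 5.3 Proof of Theorem 1(c)

By (20), $\mathbb EY_i=0$ and $\beta\operatorname{Cov}(Y_i,z_j)=\delta_{ij}\mathbb E\chi(z_i)$. Also,
$$\partial_lR_i=\chi(z_i)\partial_i\partial_lU-H_{il}+\delta_{il}\big(\chi'(z_i)\partial_iU-\beta^{-1}\chi''(z_i)\big).$$
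By (10) and (11), this differs from $(\partial_i\partial_lU)(\pi z)-H_{il}$ by $O(e^{-c\beta}S_{il})$ in $L^2$. By (22), the latter has $L^2$ norm at most
$$C\sum_{L\ni i,l}|L|^{-s-3}\|\xi_L\|_2\le C\beta^{-1/2}S_{il}.$$
Under (HC) we also have $\|\partial_lR_i\|_\infty\le CS_{il}$.

Therefore (1) gives $|\beta\operatorname{Cov}(R_i,z_j)|\le C\beta^{-1/2}S_{ij}$. Since $z-\bar z=\Gamma(Y-R)$ and $|\Gamma|\le CS$, the first assertion follows.

Now assume (LJ) and $m=\infty$. In the bulk,
$$H_{0d}=\sum_{k>d}(k-d)\,v''(ka)\sim-a^{-8}d^{-6}.$$
Write $H=v''(a)(1-K)$, so that $|K|\le\kappa/\rho$, and let $k_0=\sum_jK_{0j}$. Splitting each convolution at $d/2$ shows by induction that
$$d^6(K^r)_{0d}\to r\,k_0^{r-1}a^{-8}/v''(a).$$
Lemma 2.1 justifies summing over $r$. We get
$$d^6\Gamma_{0d}\to a^{-8}\big(v''(a)(1-k_0)\big)^{-2}=a^{-8}\hat h(0)^{-2}.\qquad∎$$

## 6. Proof of Theorem 3

**Part (a).** Take $n=\lceil\beta^2\rceil$. By Section 4,
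$$g-e_0=(\mathcal F_n-\min U_n)/n+O(\beta^{-2}).$$
Let $U^{(2)}$ be the quadratic Taylor polynomial of $U_n$ at $\bar z$, and put $\Delta=U_n-U^{(2)}$. Both $\mathbb P_n$ and the Gaussian measure proportional to $e^{-\beta U^{(2)}}$ give $J^n$ probability $1-o(1)$.

Conditioned on $J^n$, both measures satisfy (22). As in the proof of (23), the expectation of $|\Delta|$ under either of them is $n\cdot o(1/\beta)$. By Jensen's inequality,
$$\log\Big(\int_{J^n}e^{-\beta U_n}\Big/\int_{J^n}e^{-\beta U^{(2)}}\Big)$$
lies between the two conditioned expectations of $-\beta\Delta$. Hence
$$g-e_0=\frac1{2\beta}\log\frac\beta{2\pi}+\frac1{2\beta n}\log\det H_n+o(1/\beta).$$

By (3) and (17), $H_n$ differs from the $n\times n$ Toeplitz matrix with symbol $\hat h$ by $o(n)$ in entrywise $\ell^1$ norm, hence in trace norm. Both matrices have spectrum in $[\eta,C]$. Szegő's first limit theorem therefore gives $n^{-1}\log\det H_n\to\frac1{2\pi}\int\log\hat h$. This proves (a).

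**Part (b).** Call a family of functions of $\beta$ *expandable* if, for every $K$, its members equal polynomials of degree at most $K$ in $1/\beta$, with uniformly bounded coefficients, up to a uniform error $O(\beta^{-K-1})$.

This property is preserved by linear combinations and integrals of bounded total weight. It is also preserved by pointwise limits. In that case the coefficients converge, because they are bounded and asymptotic expansions are unique.

We claim that, for each $k$, the moments $\mathbb E[\xi_{i_1}\cdots\xi_{i_k}]$ form an expandable family, indexed by the $i$'s and by all cut chains. The method is iterated integration by parts, as in [11].

Let $A(K)$ be the following statement: for every $k$, the moments of degree $k$ equal polynomials in $1/\beta$ of bounded degree and with bounded coefficients, up to $O(\beta^{-(k+K)/2})$. By (22), $A(0)$ holds.

Assume $A(K)$. Taylor's formula and (22) give
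$$(\partial_jU)(\pi z)=(H\xi)_j+\sum_{r=2}^{K+1}\sum_{l_1,\dots,l_r}T_{j;l_1\dots l_r}\,\xi_{l_1}\cdots\xi_{l_r}+O_{L^2}(\beta^{-(K+2)/2}).$$
For each $r$,
$$\sum_{l_1,\dots,l_r}|T_{j;l_1\dots l_r}|\le C_r\sum_{L\ni j}|L|^{r}\,|L|^{-s-r-1}\le C_r'.$$
Insert this into (21) with a monomial $M$ of degree $k-1$, and apply $\Gamma$:
$$\mathbb E[\xi_iM]=\frac1\beta\sum_j\Gamma_{ij}\,\mathbb E\frac{\partial M}{\partial\xi_j}-\sum_{r=2}^{K+1}\sum_{j,l_1,\dots,l_r}\Gamma_{ij}T_{j;l_1\dots l_r}\,\mathbb E[M\xi_{l_1}\cdots\xi_{l_r}]+O(\beta^{-(k+K+1)/2}).$$
The first term involves moments of degree $k-2$ and carries a factor $1/\beta$. It vanishes for $k=1$. The second involves degrees at least $k+1$, for which $A(K)$ already gives the required accuracy. Induction on $k$, starting from the trivial case $k=0$, proves $A(K+1)$. This proves the claim.

By (11), $\mathbb E_tW=\mathbb E_tW(\pi z)+O(e^{-c\beta})$. Expand $W(\pi z)$ in $\xi$. At each order, including the remainder, the total weight of the coefficients is at most $C\sum_{L\ni k,k+1}|L|^{-s}$, where $k$ is the cut. This sum is bounded because $s>2$.

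So $\mathbb E_tW$ is expandable. By (18), so are $D_{n,n'}$, $D_{n,\infty}$ and $D_{\infty,\infty}$. The one-dimensional Laplace method shows that $\mathcal F_1-\frac1{2\beta}\log\frac\beta{2\pi}$ is expandable. Now (19) gives both expansions, and part (a) identifies the first two coefficients for $g$.

Finally, the family $\mathcal F_n-(n+1)g+\frac1{2\beta}\log\frac\beta{2\pi}$ is expandable by (19). By the Laplace method at fixed $n$, its first two coefficients are
$$\min U_n-(n+1)e_0\qquad\text{and}\qquad\tfrac12\log\det H_n-(n+1)g_1 .$$
They converge as $n\to\infty$, which identifies $e_{\rm surf}$ and $\sigma_1$. ∎

## 7. Proof of Theorem 4

Let $T$ be $\mathbb N$ or $\mathbb Z$, and write $z^*$ for the ground state on $T$. By (9), the compact set $\{z:\Phi(z_i)\le M+|i|\text{ for all }i\}$ has complement of probability at most $Ce^{-\beta M}$. So the measures are exponentially tight.

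For a finite interval $\Lambda\subset T$, put $O_{\Lambda,\delta}(x)=\{z:|z_i-x_i|<\delta\text{ for }i\in\Lambda\}$. These sets form a neighbourhood base at $x$. By [14, Theorem 4.1.11 and Lemma 1.2.18], it suffices to prove
$$\lim_{\Lambda\uparrow T}\ \lim_{\delta\downarrow0}\ \limsup_{\beta\to\infty}\ \beta^{-1}\log\mathbb P(O_{\Lambda,\delta}(x))=-I(x),\tag{24}$$
and the same with $\liminf$. We work in long finite chains. The estimates are uniform in the length and pass to the limit by the portmanteau theorem, at the cost of doubling $\delta$.

Let $U_\Lambda$ be the energy of the free chain on $\Lambda$. Let $W_\Lambda$ be the sum of $v(z_L)$ over intervals meeting both $\Lambda$ and its complement. Put $h=(x-z^*)\mathbf 1_\Lambda$ and $\Delta W=W_\Lambda(z+h)-W_\Lambda(z)$. For $\delta<\frac12\min(b,\min_\Lambda x)$, translation by $h$ gives
$$\mathbb P(O_{\Lambda,\delta}(x))=e^{-\beta[U_\Lambda(x)-U_\Lambda(z^*)+o_\delta(1)]}\ \mathbb E\big[\mathbf 1_{O_{\Lambda,\delta}(z^*)}\,e^{-\beta\Delta W}\big].\tag{25}$$
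By (10) and (22), $\mathbb P(O_{\Lambda,\delta}(z^*))\ge3/4$ for large $\beta$ and long chains.

For weights $w_l\ge0$ with sum at most $A$, Jensen's inequality and (9) give
$$\mathbb E\exp\Big(\beta\sum_lw_lz_l^{-7}\Big)\le Ce^{\beta\Psi(A)},\qquad\Psi(A)=\sup_{r>0}\big(Ar^{-7}-\Phi(r)\big).\tag{26}$$
The function $\Psi$ is finite, and $\Psi(0+)=0$.

*Case 1: $x-z^*\in\ell^2$.* Then $\inf_ix_i>0$. On $O_{\Lambda,\delta}(z^*)$, for small $\delta$, the mean value theorem and (7) give $|\Delta W|\le\sum_lw_lz_l^{-7}$ with
$$\sum_lw_l\le\varepsilon_\Lambda:=C_x\sum_{i\in\Lambda}|x_i-z_i^*|\operatorname{dist}(i,T\setminus\Lambda)^{-5}.$$
As $\Lambda\uparrow T$ we have $\varepsilon_\Lambda\to0$. By (26), the expectation in (25) is at most $Ce^{\beta\Psi(\varepsilon_\Lambda)}$. By Markov's inequality and (10), it is at least $\frac12e^{-C\beta\varepsilon_\Lambda}$.

The equilibrium equation for $z^*$ gives $U_\Lambda(x)-U_\Lambda(z^*)=I(z^*+h)+O(\varepsilon_\Lambda)$. The $L$-th summand of $I(z^*+h)$ is bounded by $C_x|L|^{-7}\sum_{i\in L}(x_i-z_i^*)^2$, which is summable over $L$. So $I(z^*+h)\to I(x)$, and (24) follows.

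*Case 2: $x-z^*\notin\ell^2$.* On $O_{\Lambda,\delta}(z^*)$, intervals meeting $\Lambda$ have $z_L\ge b/2$. Using $-r^{-6}\le v(r)\le r^{-12}$ and (7), we get
$$\Delta W\ge-C-C\max_\Lambda x_i^{-6}-\sum_lw_lz_l^{-7},\qquad\sum_lw_l\le C,$$
with $C$ independent of $\Lambda$. In view of (25) and (26), it remains to show that
$$U_\Lambda(x)-U_\Lambda(z^*)-C\max_\Lambda x_i^{-6}\to\infty.\tag{27}$$

Let $\pi_0$ be the projection onto $J_0$, and $\bar z^\Lambda$ the minimiser of $U_\Lambda$. The flow $\dot z_j=-f(z_j)$ carries $x$ to $\pi_0x$. Integrate (6), with $\lambda\equiv1$, along this flow, and then use convexity on $J^\Lambda$. This gives
$$U_\Lambda(x)\ge\min U_\Lambda+\frac\eta2\sum_{i\in\Lambda}(\pi_0x_i-\bar z_i^\Lambda)^2+4\sum_{i\in\Lambda}\Phi(x_i).$$
By (17), $\sum_\Lambda(z_i^*-\bar z_i^\Lambda)^2\le C$, and so $U_\Lambda(z^*)\le\min U_\Lambda+C$. Also $Cr^{-6}\le\Phi(r)+C'$ and $\Phi(r)\ge c\min\{\operatorname{dist}(r,J_0)^2,1\}$.

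The left side of (27) is therefore at least $c\sum_{i\in\Lambda}\min\{(x_i-z_i^*)^2,1\}-C$, which tends to infinity. ∎

## References

1. S. Jansen, W. König, B. Schmidt, F. Theil, *Surface energy and boundary layers for a chain of atoms at low temperature*, Arch. Ration. Mech. Anal. 239 (2021), 915–980. Numbering follows arXiv:1904.06169.
2. S. Jansen, W. König, B. Schmidt, F. Theil, *Distribution of cracks in a chain of atoms at low temperature*, arXiv:2011.12213.
3. A. V. Shapeev, M. Luskin, *Accuracy of computation of crystalline defects at finite temperature*, arXiv:1409.5739.
4. G. Menz, *A Brascamp–Lieb type covariance estimate*, arXiv:1402.5160.
5. G. Menz, R. Nittka, *Decay of correlations in 1D lattice systems of continuous spins and long-range interaction*, arXiv:1309.0857.
6. C. Henderson, G. Menz, *Equivalence of a mixing condition and the LSI in spin systems with infinite range interaction*, arXiv:1410.3924.
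7. V. Bach, T. Jecko, J. Sjöstrand, *Correlation asymptotics of classical lattice spin systems with nonconvex Hamilton function at low temperature*, Ann. Henri Poincaré 1 (2000), 59–100.
8. V. Bach, J. S. Møller, *Correlation at low temperature: I. Exponential decay*, J. Funct. Anal. 203 (2003).
9. B. Helffer, J. Sjöstrand, *On the correlation for Kac-like models in the convex case*, J. Stat. Phys. 74 (1994).
10. R. L. Dobrushin, S. B. Shlosman, *Constructive criterion for the uniqueness of Gibbs field*, in Statistical Physics and Dynamical Systems, Birkhäuser, 1985.
11. J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb, T. Spencer, *Lattice systems with a continuous symmetry III*, Comm. Math. Phys. 78 (1981), 545–566.
12. F. Götze, *On the rate of convergence in the multivariate CLT*, Ann. Probab. 19 (1991).
13. M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.
14. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
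15. C. S. Gardner, C. Radin, *The infinite-volume ground state of the Lennard-Jones potential*, J. Stat. Phys. 20 (1979). (The ground-state analysis on which [1] builds.)
16. D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, *A simple proof of the Poincaré inequality for a large class of probability measures*, Electron. Commun. Probab. 13 (2008).
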